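\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\VCat}{\V\textrm{-}\mathsf{Cat}}
\newcommand{\WCat}{\W\textrm{-}\mathsf{Cat}}
\newcommand{\kCat}{k\textrm{-}\mathsf{Cat}}
\newcommand{\dgCat}{\mathsf{dgCat}_k}
\newcommand{\Prof}{\W\textrm{-}\mathbb{P}\mathsf{rof}}
\newcommand{\Ab}{\mathsf{Ab}}
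\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Sgp}{\mathsf{Sgp}}
\newcommand{\Cmd}{\mathsf{Cmd}}
\newcommand{\Sw}{\mathsf{Sw}}
\newcommand{\Ladj}{\mathsf{Ladj}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Universal Sweedler theory and tensor products of linear categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all adjunctions between categories of enriched categories over additive, locally presentable and biclosed bases. Every right adjoint is obtained from a functor category by two convolutions, one covariant and one contravariant. For preadditive categories, the left adjoints are precisely the pairs of comonads on a common object in the double category of profunctors. This identifies the universal tensored and cotensored enrichment, of which the enrichment of categories in cocategories is a restriction. We then settle two questions about tensor products. Over a commutative ring $k$, the biclosed monoidal structures on $k$-linear categories with the usual unit correspond bijectively to the epimorphisms of commutative rings out of $k$. Over a field, small dg categories do not form a monoidal model category for any biclosed tensor product and any model structure whose weak equivalences are the quasi-equivalences or the Morita equivalences.
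\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Two algebras over a field determine a coalgebra, Sweedler's universal measuring coalgebra \cite{Sweedler}, and in this way algebras become enriched in coalgebras, with tensors and cotensors. Anel and Joyal \cite{AnelJoyal} named the resulting calculus \emph{Sweedler theory} and based on it their account of the bar and cobar constructions. It was carried over to monoids in monoidal categories in \cite{HLV}, and to many objects in \cite{VCocats}, where $\V$-categories are enriched in $\V$-cocategories. Aravantinos-Sotiropoulos and Vasilakopoulou \cite{AV} deduce the latter from a theorem on monads and comonads in any braided monoidal closed and locally presentable double category, applied to $\V$-matrices.

These are existence theorems, each of which starts from a convolution product and ends with an enrichment. The present paper addresses the converse question: which tensored and cotensored enrichments does $\VCat$ admit at all? A closed monoidal structure is one such enrichment, so this includes the problem of finding all tensor products of $\V$-categories. That problem matters particularly for dg categories. Their homotopy category is monoidal closed by a theorem of To\"en \cite{Toen}, but the usual tensor product is incompatible with Tabuada's model structures \cite{TabuadaDK,TabuadaMorita}. For $2$-categories, the corresponding defect is repaired by the Gray tensor product. For dg categories, the known remedies change the problem: Shoikhet's twisted tensor product \cite{Shoikhet} is not a monoidal structure, while Holstein and Lazarev \cite{HolsteinLazarev} move to a category of coalgebras, over which dg categories are enriched in the manner of Sweedler.

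Our first main result (Theorem~\ref{thm:main}) classifies all right adjoints $R\colon\WCat\to\VCat$, where $\V$ and $\W$ are additive, locally presentable and biclosed. For $\V=\Ab$ it reads as follows. There are a $\W$-category $E$ and two comonads $M,N$ on $E$ in the double category of profunctors, unique up to isomorphism, such that the objects of $R(A)$ are the functors $E\to A$ and
\[
R(A)(x,y)=\Hom\big(M,A(x-,y-)\big)\times\Hom\big(N,A(y-,x-)\big),
\]
with composition given by convolution in both factors. Thus comonads and convolution are forced by the existence of an adjoint. The cotensors of \cite{VCocats,AV} are the case where $E$ is discrete and $N=0$. Passing from matrices to profunctors and allowing a second, contravariant comonad yields the \emph{universal} Sweedler theory, of which every other is a restriction (Corollary~\ref{cor:universal}).

The second main result (Theorem~\ref{thm:closed}) finds all biclosed monoidal structures with the usual unit on the category of $k$-linear categories, for a commutative ring $k$. They correspond to the ring epimorphisms $k\to S$. The usual tensor product is the case $S=0$, and the `funny' tensor product is the case $S=k$. Over a field there are no others, in analogy with the theorem of Foltz, Kelly and Lair \cite{FKL} that $\mathsf{Cat}$ has exactly two biclosed structures. Over $\ZZ$, by contrast, there are continuum many.

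The third main result (Theorem~\ref{thm:dg}) says that there is no Gray tensor product for dg categories over a field. No unital biclosed product, associative or not, satisfies the pushout-product axiom in any model structure for quasi-equivalences or for Morita equivalences. Hence a change of enriching base, such as the one in \cite{HolsteinLazarev}, cannot be avoided.

The description of right adjoints by co-algebraic structures goes back to Freyd \cite{Freyd}; see also \cite{PoinsotPorst}. The closest predecessor of Theorem~\ref{thm:main} is the work of Bergman and Hausknecht \cite{BH}. They proved that representable functors from associative rings to abelian groups are linear, and that those to associative rings come from pairs of coalgebras. Proposition~\ref{prop:linear} extends the first of these theorems to many objects and to arbitrary additive bases, with a short proof by $2\times2$ matrices. Lemma~\ref{lem:vanishing} is the elementary case of Pirashvili's vanishing lemma \cite{Pirashvili}. The idea of obstructing a tensor product by an interchange law between cocategories is due to Bourke and Gurski \cite{BourkeGurski}, who applied it to Gray-categories. To our knowledge, the three main results are new.

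\subsubsection*{Outline}
Section~\ref{sec:prelim} fixes notation for enriched categories, bimodules and actions. Section~\ref{sec:adj} determines the linear and multilinear operations on enriched categories, and reaches the classification of adjunctions and the universal enrichment. Section~\ref{sec:tensor} applies the classification to the product of two arrows, and from it derives the results on linear and dg categories.

\section{Preliminaries}\label{sec:prelim}

This section collects the standard constructions used later, together with one elementary lemma on additive functors.

\subsection{Enriched categories and bimodules}\label{sec:bimodules}

An \emph{additive base} is an additive, locally presentable category with a biclosed monoidal structure $(\ot,I)$. Examples are $\Ab$, the category $\Mod_k$ of modules over a commutative ring, and the category $\Ch_k$ of cochain complexes. Throughout, $\V$ and $\W$ are additive bases, and $\V^\rev$ denotes $\V$ with the reversed tensor product.

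Composition inside an enriched category is written in diagrammatic order, as $A(x,y)\ot A(y,z)\to A(x,z)$, so that $ab$ means `first $a$, then $b$'. Functors, and morphisms of the base, are composed in the usual order.

The category $\VCat$ of small $\V$-categories is locally presentable and monadic over $\V$-graphs \cite{KellyLack}. We write $\one$ for the $\V$-category with one object and hom-object $I$, and $\partial=\one\sqcup\one$. For $v\in\V$, let $[v]$ be the $\V$-category freely generated by two objects $0,1$ and the hom-object $v$ from $0$ to $1$. Every $\V$-category is a coequalizer of free ones, so $\one$ and the $[v]$ generate $\VCat$ under colimits. The functor $\ob\colon\VCat\to\mathsf{Set}$ has a right adjoint, which sends a set to the \emph{null} category on it, with all hom-objects zero.

For a $\W$-category $K$, let $\B_K$ be the category of $K$-bimodules, that is, of horizontal endo-1-cells on $K$ in the double category $\Prof$ of profunctors. It is an additive base, with tensor product $\ot_K$ (written $\ot$) and unit $K$. Restriction $f^*\colon\B_{K'}\to\B_K$ along a functor $f\colon K\to K'$ is a lax monoidal right adjoint. Two functors $x,y\colon K\to A$ determine a bimodule $A(x-,y-)$, which we abbreviate to $A(x,y)$. Composition in $A$ gives bimodule maps $A(x,y)\ot A(y,z)\to A(x,z)$ and $K\to A(x,x)$.

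Monoids in $\B_K$ are the same as identity-on-objects functors out of $K$. They form a coreflective full subcategory of $K/\WCat$, with coreflection $(A,x)\mapsto A(x,x)$. Hence the functor
\[
U\colon K/\WCat\to\B_K,\qquad U(A,x)=A(x,x),
\]
has a left adjoint, the free monoid $T(P)=\bigoplus_{m\ge0}P^{\ot m}$. If $K$ is a coproduct of $n$ copies of $E$, then $\B_K$ is the category $\B_E^{n\times n}$ of $n\times n$ matrices of $E$-bimodules, under matrix multiplication.

\subsection{Actions and enrichment}

We give a name to the structure produced by the theorems of \cite{AnelJoyal,HLV,VCocats,AV}.

\begin{defi}
A \emph{Sweedler theory} on a category $\mathcal C$, with base a monoidal category $\U$, is an action $\triangleright\colon\U\times\mathcal C\to\mathcal C$ such that all functors $C\triangleright-$ and $-\triangleright A$ have right adjoints.
\end{defi}

The right adjoints of $-\triangleright A$ are the hom-objects of an enrichment of $\mathcal C$ in $\U$, see \cite{JanelidzeKelly}. The action gives its tensors, and we refer to the right adjoints of $C\triangleright-$ as its cotensors. For example, when $\V$ is symmetric, $\VCat$ has a Sweedler theory whose base is the category of $\V$-cocategories \cite{VCocats,AV}. Any biclosed monoidal structure on $\VCat$ is a Sweedler theory with base $\VCat$.

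\subsection{A vanishing lemma}

\begin{lem}\label{lem:vanishing}
Let $\mathcal A$ be an additive category and $F\colon\mathcal A\to\V$ an additive functor.
\begin{enumerate}[(i)]
\item Every natural transformation from $F$ to a constant functor is zero.
\item If $\Theta\colon\mathcal A\times\mathcal A\to\V$ satisfies $\Theta(P,0)=0=\Theta(0,P)$ for all $P$, then every natural transformation $\phi_P\colon F(P)\to\Theta(P,P)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use naturality along $P\to0$. For (ii), let $i_1,i_2,p_1,p_2$ be the injections and projections of $P\oplus P$. Naturality along $i_1+i_2$, $i_1$ and $i_2$ gives
\[
\phi_P=\Theta(p_1,p_2)\circ\phi_{P\oplus P}\circ\big(F(i_1)+F(i_2)\big)=\Theta(1,0)\circ\phi_P+\Theta(0,1)\circ\phi_P .
\]
The two summands factor through $\Theta(P,0)$ and $\Theta(0,P)$ respectively.
\end{proof}

\section{Adjunctions between categories of enriched categories}\label{sec:adj}

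In this section we first describe a supply of right adjoints $\WCat\to\VCat$. We then show that the hom-objects of an arbitrary right adjoint depend only on bimodules, and compute the natural ways of multiplying them. The end result, Theorem~\ref{thm:main}, is that the supply is exhaustive.

\subsection{Sweedler data}

\begin{defi}\label{def:datum}
A \emph{Sweedler datum} $(E,G^+,G^-)$ consists of a $\W$-category $E$ and two lax monoidal functors $G^+\colon\B_E\to\V$ and $G^-\colon\B_E^\rev\to\V$, whose underlying functors have left adjoints $\Phi^+$ and $\Phi^-$. A morphism $(E,G^\pm)\to(E',G'^\pm)$ is a functor $f\colon E\to E'$ together with monoidal natural transformations $G'^\pm\Rightarrow G^\pm f^*$. These form a category $\Sw(\V,\W)$.
\end{defi}

A datum determines a functor $R\colon\WCat\to\VCat$. The objects of $R(A)$ are the functors $E\to A$, and
\begin{equation}\label{eq:R}
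R(A)(x,y)=G^+A(x,y)\times G^-A(y,x).
\end{equation}
Composition is defined in each factor separately, by
\begin{align*}
G^+A(x,y)\ot G^+A(y,z)&\to G^+\big(A(x,y)\ot A(y,z)\big)\to G^+A(x,z),\\
G^-A(y,x)\ot G^-A(z,y)&\to G^-\big(A(z,y)\ot A(y,x)\big)\to G^-A(z,x),
\end{align*}
and identities by $I\to G^\pm(E)\to G^\pm A(x,x)$.

\begin{prop}\label{prop:leftadjoint}
The functor $R$ has a left adjoint $L$, with $L\one=E$ and
\[
L[v]=T\begin{pmatrix}0&\Phi^+v\\ \Phi^-v&0\end{pmatrix}\quad\text{in }(E\sqcup E)/\WCat .
\]
\end{prop}

\begin{proof}
By \eqref{eq:R}, these two objects represent $\VCat(\one,R-)$ and $\VCat([v],R-)$. The $\V$-categories $A$ for which $\VCat(A,R-)$ is representable are closed under colimits, so they are all $\V$-categories.
\end{proof}

A morphism of data induces a transformation $R'\Rightarrow R$, hence $L\Rightarrow L'$. We obtain a functor
\begin{equation}\label{eq:comparison}
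\Sw(\V,\W)\longrightarrow\Ladj(\VCat,\WCat)
\end{equation}
to the category of left adjoints and natural transformations.

\begin{ex}\label{ex:data}
Let $\V=\W$ be symmetric. A $\V$-cocategory $C$ gives the datum with $E$ discrete on the objects of $C$, with $G^+P=\prod_{z,z'}[C(z,z'),P(z,z')]$ and with $G^-=0$. Then $R$ is the cotensor by $C$ of \cite{VCocats,AV}. For arbitrary $E$, taking $G^+P=\int_zP(z,z)$ and $G^-=0$ gives the usual functor category. The datum $(\one,0,\id)$ gives the opposite category.
\end{ex}

\subsection{Linear and multilinear operations}

\begin{prop}\label{prop:linear}
Let $K$ be a $\W$-category. Every right adjoint $F\colon K/\WCat\to\V$ is isomorphic to $GU$ for a right adjoint $G\colon\B_K\to\V$.
\end{prop}

\begin{proof}
Write $\B=\B_K$, and let $L$ be the left adjoint of $F$.

\emph{Reduction to semigroups.} The functor $\ob L\colon\V\to\ob K/\mathsf{Set}$ preserves colimits. Put $Z=\ob L(v)$, which retracts onto $\ob K=\ob L(0)$. The diagonal $v\to v\oplus v$ gives a map $Z\to Z\sqcup_{\ob K}Z$, which becomes the identity when either copy of $Z$ is collapsed onto $\ob K$. Each element lands in one of the two copies, so $Z=\ob K$. Thus $L$ takes values in $\Mon(\B)$.

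The maps $v\to0$ make each $L(v)$ an augmented monoid. Augmented monoids are equivalent, by taking augmentation ideals, to the category $\Sgp(\B)$ of monoids without unit. So $L(v)$ arises by adjoining a unit to a semigroup $L'(v)$. The functor $L'$ is cocontinuous, hence has a right adjoint $F'\colon\Sgp(\B)\to\V$, and $F(A,x)\cong F'(A(x,x))$.

For $P\in\B$ let $P^0$ be $P$ with zero multiplication. The functor $P\mapsto P^0$ is a right adjoint, hence so is $G(P)=F'(P^0)$; in particular $G$ is additive. It remains to find an isomorphism $F'(D)\cong G(D)$ natural in the semigroup $D$. We use the semigroup $M_2(D)$ of $2\times2$ matrices over $D$, and describe morphisms in terms of elements.

\emph{A monomorphism.} Let $D'\subseteq M_2(D)$ consist of the matrices with zero second row. The homomorphism $D'\to D$ given by the upper left entry has kernel $D^0$, and it has the two sections
\[
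s_0(a)=\begin{pmatrix}a&0\\0&0\end{pmatrix},\qquad s_1(a)=\begin{pmatrix}a&a\\0&0\end{pmatrix}.
\]
Since $F'$ preserves limits, $F'(s_1)-F'(s_0)$ factors through a unique map $\theta\colon F'(D)\to F'(D^0)=G(D)$. The equalizer of $s_0$ and $s_1$ is zero, so $\theta$ is a monomorphism.

\emph{A section.} The inclusions $i_{12},i_{21}\colon D^0\to M_2(D)$ of the off-diagonal entries are homomorphisms. They are exchanged by the automorphism $\tau$ that swaps both the rows and the columns. Hence $F'(i_{12})+F'(i_{21})$ factors through $F'(D'')$, where $D''$ is the equalizer of $\tau$ and the identity. This consists of the matrices $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$, and sending such a matrix to $a+b$ is a homomorphism $D''\to D$. The composite is a natural map $\psi\colon G(D)\to F'(D)$.

If $D$ has zero multiplication, then so do all the semigroups above, and the additivity of $G$ shows that $\theta$ and $\psi$ are identities. In general, $\theta\psi$ is an endomorphism of $G(D)$ natural in the semigroup $D$. By adjunction, it corresponds to a natural transformation
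\[
G(P)\to G(T^+P)=G(P)\oplus G(P\ot T^+P)
\]
on $\B$, where $T^+P=\bigoplus_{m\ge1}P^{\ot m}$ is the free semigroup. The second component vanishes by Lemma~\ref{lem:vanishing}(ii). So $\theta\psi$ depends only on the underlying object of $D$, and is therefore the identity. Being a monomorphism with a section, $\theta$ is invertible.
\end{proof}

Now fix a $\W$-category $E$ and write $\B=\B_E$. Let $\T_n$ be the category of tuples $(A;x_0,\dots,x_n)$ of a $\W$-category $A$ and functors $x_i\colon E\to A$. For two such functors put
\[
U(x,y)=\begin{pmatrix}A(x,x)&A(x,y)\\A(y,x)&A(y,y)\end{pmatrix}\in\B^{2\times2},
\]
with rows and columns indexed by $0,1$. For $n\ge1$ and $p,q\in\{0,n\}$ we define functors $\Lambda_{pq}\colon(\B^{2\times2})^n\to\B$. If $n=1$, let $\Lambda_{pq}(P)=P^{pq}$. If $n\ge2$, let
\[
\Lambda_{0n}=P_1^{01}\ot\dots\ot P_n^{01},\qquad\Lambda_{n0}=P_n^{10}\ot\dots\ot P_1^{10},\qquad\Lambda_{00}=\Lambda_{nn}=0 .
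\]
Composition in $A$ gives maps $c\colon\Lambda_{pq}\big(U(x_0,x_1),\dots,U(x_{n-1},x_n)\big)\to A(x_p,x_q)$.

\begin{lem}\label{lem:multilinear}
Let $F_1,\dots,F_n\colon\B^{2\times2}\to\V$ and $G\colon\B\to\V$ be additive functors. Every natural transformation
\[
F_1U(x_0,x_1)\ot\dots\ot F_nU(x_{n-1},x_n)\longrightarrow GA(x_p,x_q)
\]
on $\T_n$ is of the form $G(c)\circ\mu$, for a unique natural transformation
\[
\mu\colon F_1(P_1)\ot\dots\ot F_n(P_n)\to G\Lambda_{pq}(P_1,\dots,P_n).
\]
\end{lem}

\begin{proof}
The functor $\T_n\to(\B^{2\times2})^n$ with components $U(x_{i-1},x_i)$ has a left adjoint. It sends $(P_1,\dots,P_n)$ to $T(P)$, where $P$ is the sum of the $P_i$, each placed in rows and columns $i-1,i$ of an $(n+1)\times(n+1)$ matrix. The counit is given by composition. So the transformations in question correspond bijectively to transformations
\[
F_1(P_1)\ot\dots\ot F_n(P_n)\to G\big(T(P)^{pq}\big).
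\]

The bimodule $T(P)^{pq}$ is a direct sum indexed by paths from $p$ to $q$ in $\{0,\dots,n\}$. Each step carries a label $i$, has both its ends in $\{i-1,i\}$, and contributes the corresponding entry of $P_i$ as a tensor factor. We split this sum into finitely many parts. One part consists of the paths using each label exactly once. The remaining paths are sorted by the least label $i$ not used exactly once, and by whether it is absent or repeated.

A part in which $i$ is absent does not depend on $P_i$. A part in which $i$ is repeated has the form $\Theta(P_i,P_i)$, where the first variable of $\Theta$ is used for the first occurrence of $i$ and the second variable for all later ones. Since $G$ is additive, Lemma~\ref{lem:vanishing} shows that the components in all these parts vanish.

Consider finally a path using each label once. If it joins $0$ and $n$, it must cross each gap between $i-1$ and $i$, so it is the direct path. If $n\ge2$, it cannot be a loop at $0$: it would have to leave $0$ in order to use the label $2$, and would then need the label $1$ again to return. The same holds for loops at $n$. So the first part is $\Lambda_{pq}$.
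\end{proof}

\begin{rmk}\label{rmk:signs}
Suppose that $F_i(P)=F_i^+(P^{01})\oplus F_i^-(P^{10})$ for all $i$. Since $\Lambda_{0n}$ does not depend on the entries $P_i^{10}$, Lemma~\ref{lem:vanishing}(i) shows that for $(p,q)=(0,n)$ the map $\mu$ vanishes on every summand with a factor $F_i^-$. It therefore amounts to a transformation $F_1^+(P_1)\ot\dots\ot F_n^+(P_n)\to G(P_1\ot\dots\ot P_n)$ on $\B^n$. For $(p,q)=(n,0)$ the same holds with the signs exchanged and the order of the factors on the right reversed.
\end{rmk}

\subsection{The universal enrichment}

We can now prove the first main result.

\begin{thm}[Classification of adjunctions]\label{thm:main}
For all additive bases $\V$ and $\W$, the functor \eqref{eq:comparison} is an equivalence
\[
\Sw(\V,\W)\simeq\Ladj(\VCat,\WCat).
\]
\end{thm}

\begin{proof}
\emph{Essential surjectivity.} Let $L\dashv R$ with $L\colon\VCat\to\WCat$, and put $E=L\one$. We identify the objects of $R(A)$ with the functors $E\to A$. The functor
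\[
H\colon\T_1=(E\sqcup E)/\WCat\to\V,\qquad H(A;x,y)=R(A)(x,y),
\]
is right adjoint to $v\mapsto(L\partial\to L[v])$. By Proposition~\ref{prop:linear}, it factors through a right adjoint on $\B^{2\times2}$, which splits according to the four entries. Thus
\[
R(A)(x,y)\cong G^{00}A(x,x)\times G^+A(x,y)\times G^-A(y,x)\times G^{11}A(y,y)
\]
for four right adjoints $\B\to\V$.

Composition $R(A)(x_0,x_1)\ot R(A)(x_1,x_2)\to R(A)(x_0,x_2)$ is natural on $\T_2$. By Lemma~\ref{lem:multilinear}, its components in $G^{00}A(x_0,x_0)$ and $G^{11}A(x_2,x_2)$ are zero. By the unit law, the identity of $R(A)(x,y)$ factors through composition. Hence $G^{00}A(x,x)$ and $G^{11}A(y,y)$ are always zero. Every bimodule $P$ is a direct summand of one of the form $A(x,x)$, namely of $T(P)$. Therefore $G^{00}=G^{11}=0$.

By Lemma~\ref{lem:multilinear} and Remark~\ref{rmk:signs}, composition is now given by the formulas following \eqref{eq:R}, for unique natural maps
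\[
\mu^+\colon G^+P\ot G^+Q\to G^+(P\ot Q),\qquad\mu^-\colon G^-P\ot G^-Q\to G^-(Q\ot P).
\]
The identities of $R(A)$ are natural on $\T_0$, which has the initial object $(E;\id)$. So they are induced by unique maps $\eta^\pm\colon I\to G^\pm(E)$.

Associativity in $R(A)$ equates two natural transformations on $\T_3$. In the factor $G^\pm$, these are $G^\pm(c)$ composed with $\mu^\pm\circ(\mu^\pm\ot1)$ and with $\mu^\pm\circ(1\ot\mu^\pm)$. The uniqueness in Lemma~\ref{lem:multilinear} shows that $\mu^\pm$ is associative. In the same way, the unit laws of $R(A)$ and the case $n=1$ of the lemma give the unit laws for $\eta^\pm$. So $(E,G^+,G^-)$ is a Sweedler datum which induces $R$.

\emph{Full faithfulness.} Let $R$ and $R'$ come from data $(E,G^\pm)$ and $(E',G'^\pm)$, and consider a natural transformation $R'\Rightarrow R$. On objects it is precomposition with a unique functor $f\colon E\to E'$, by the Yoneda lemma. On hom-objects it is a map
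\[
G'^+A(x,y)\times G'^-A(y,x)\to G^+f^*A(x,y)\times G^-f^*A(y,x),
\]
natural in $A$ and $x,y\colon E'\to A$. By Lemma~\ref{lem:multilinear} and Remark~\ref{rmk:signs} for $E'$ and $n=1$, it is the product of two unique transformations $G'^\pm\Rightarrow G^\pm f^*$. Preservation of composition says that these respect $\mu^\pm$, by the uniqueness for $n=2$. Preservation of identities, evaluated at $(E';\id)$, says that they respect $\eta^\pm$.
\end{proof}

Recall from \cite{AV} the category $\Cmd(\mathbb D)$ of comonads in a double category $\mathbb D$. For $\mathbb D=\Prof$, an object is a $\W$-category $E$ with a comonoid $M$ in $\B_E$. A morphism is a functor $f$ with a bimodule map $M\to f^*M'$ respecting comultiplications and counits.

\begin{cor}\label{cor:Ab}
For every additive base $\W$, there is an equivalence
\[
\Ladj(\Ab\textrm{-}\mathsf{Cat},\WCat)\simeq\Cmd(\Prof)\times_{\WCat}\Cmd(\Prof).
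\]
The right adjoint associated to $(E,M,N)$ has hom-groups $\Hom(M,A(x,y))\times\Hom(N,A(y,x))$.
\end{cor}

\begin{proof}
The right adjoints $\B_E\to\Ab$ are the functors $\Hom(M,-)$. By the Yoneda lemma, a lax monoidal structure on such a functor, for either order of the tensor product, is a comonoid structure on $M$. Likewise, monoidal transformations correspond to comonad morphisms.
\end{proof}

For example, $E=\ZZ[e]/(e^2-e)$, $M=Ee\ot_\ZZ eE$ and $N=0$ give the idempotent completion. In general, for $N=0$ one obtains the representations in $A$ of the bocs $(E,M)$, in the sense of Roiter \cite{Roiter}.

We give $\Sw(\V)=\Sw(\V,\V)$ the monoidal structure that corresponds to composition of left adjoints.

\begin{cor}[Universal Sweedler theory]\label{cor:universal}
The category $\VCat$ has a Sweedler theory with base $\Sw(\V)$, whose cotensors are given by \eqref{eq:R}. Every Sweedler theory on $\VCat$, with any base $\U$, is its restriction along a strong monoidal functor $\U\to\Sw(\V)$, unique up to monoidal isomorphism.
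\end{cor}

\begin{proof}
The left adjoint endofunctors of a locally presentable category form a locally presentable category, with pointwise colimits \cite{Bird}. So each evaluation functor $L\mapsto L(A)$ has a right adjoint, and evaluation is a Sweedler theory. An action of $\U$ by left adjoints is the same as a strong monoidal functor $\U\to\Ladj(\VCat,\VCat)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
Additivity cannot be dropped. The twisted arrow construction is a right adjoint $\mathsf{Cat}\to\mathsf{Cat}$ whose objects are the arrows of $A$. In the ordinal $0<1<2<3$, let $x$ be the arrow $1\to2$ and $y$ the arrow $0\to3$, so that there is a twisted arrow from $x$ to $y$. If $y$ is replaced by a freely adjoined arrow $0\to3$, there is none, although the bimodules $A(x,y)$ and $A(y,x)$ are unchanged.
\end{rmk}

\section{Tensor products of linear and dg categories}\label{sec:tensor}

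We now turn to enrichments of $\VCat$ in itself. Theorem~\ref{thm:main} determines the shape of the product of two arrows, and an interchange law restricts it further. This leads to the classification of closed structures on linear categories (Theorem~\ref{thm:closed}), and to the obstruction for dg categories (Theorem~\ref{thm:dg}).

Throughout, $k$ is a commutative ring and $\V$ is $\Mod_k$ or $\Ch_k$, so that $\VCat$ is $\kCat$ or $\dgCat$. We write $\two=[k]$, with generator $f$, and $\three=\two\sqcup_{\one}\two$ for the category freely generated by two composable morphisms. An \emph{arrow} of $A$ is a functor $\two\to A$; in the dg case, this is a closed morphism of degree zero. A \emph{null object} is one whose identity is zero.

\subsection{The unit and the square}

\begin{defi}
A \emph{unital biclosed product} on $\VCat$ is a bifunctor $\bt$, together with an object $u$ and natural isomorphisms $u\bt A\cong A\cong A\bt u$, such that $-\bt B$ and $A\bt-$ have right adjoints $[B,-]$ and $\{A,-\}$. No associativity is assumed.
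\end{defi}

\begin{prop}\label{prop:unit}
If $k$ is a field, the unit $u$ of a unital biclosed product is isomorphic to $\one$ or to the terminal category.
\end{prop}

\begin{proof}
By \eqref{eq:R}, right adjoints preserve null categories, and hence $\ob L(A)\cong\ob(L\one)\times\ob A$ for every left adjoint $L$. As $u\bt\one\cong\one$, both $u$ and $\one\bt\one$ have one object. Let $\iota\colon\one\to u$ be the unique functor, and let $\varepsilon_1,\varepsilon_2\colon\one\bt\one\to\one$ be induced by $\iota\bt1$ and $1\bt\iota$.

Suppose that $u$ is not terminal, so that $\iota$ is injective. The functors $\iota\varepsilon_1$ and $\iota\varepsilon_2$ are both obtained from $\iota\bt\iota$ by an isomorphism $u\bt u\cong u$, and every automorphism of $u$ fixes $\iota$. So they agree, and $\varepsilon_1=\varepsilon_2=:\varepsilon$.

Let $(\one\bt\one,G^+,G^-)$ be the datum of $-\bt\one$. The transformation $-\bt\iota$ gives a morphism over $\varepsilon$ from it to the datum $(\one,\id,0)$ of the identity functor. Hence $G^-\varepsilon^*$ has zero unit, and so vanishes, while $\Gamma=G^+\varepsilon^*\colon\V\to\V$ receives a monoidal transformation $\eta\colon\id\Rightarrow\Gamma$. For an object $b$ of a category $B$, the object $b\varepsilon$ of $[\one,B]$ has endomorphism monoid $\Gamma(B(b,b))$. Functors $u\to[\one,B]$ correspond to objects $b$ of $B$, and the one corresponding to $b$ lies at $b\varepsilon$. It follows that, for every monoid $K$, there is exactly one homomorphism $u\to\Gamma(K)$.

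\emph{Suppose that $\Gamma\neq0$.} Let $\Phi$ be its oplax monoidal left adjoint and $\gamma\colon\Phi\Rightarrow\id$ the mate of $\eta$. The images $N(v)$ of the maps $\gamma_v$ form a subfunctor of the identity. It preserves direct sums and surjections, and $N(v\ot w)\subseteq N(v)\ot N(w)$. The map $\gamma_k$ is the counit of $\Phi\ne0$, so it is nonzero and $N(k)=k$. For vector spaces, this gives $N(v)=v$ for all $v$. For complexes, the isomorphism $k\cong k[n]\ot k[-n]$ gives $N(k[n])=k[n]$. Then $N(v)=v$ for the two-dimensional acyclic complex surjecting onto $k[n]$, and hence for all complexes, these being quotients of sums of such.

Let $\varphi\colon u\to\Gamma(k)$ be the unique homomorphism. By uniqueness, $\eta_u=\Gamma(\iota)\circ\varphi$. Taking mates, the surjection $\gamma_u$ factors through $\iota$. Hence $u\cong\one$.

\emph{The remaining case.} By symmetry, we may now assume that $\varepsilon$ is a null object of both $[\one,\one]$ and $\{\one,\one\}$. The elements of $k$ are the functors $u\bt\two\cong\two\to\one$, and so correspond to functors $u\to[\two,\one]$. The object underlying such a functor is a functor $\one\bt\two\to\one$, that is, an arrow $\varepsilon\to\varepsilon$ of $\{\one,\one\}$. This arrow must be zero. So the object is the image of $\varepsilon$ under the functor $[\one,\one]\to[\two,\one]$ induced by the zero arrow $\two\to\one$, and is therefore null. Thus there is at most one functor $u\to[\two,\one]$, which is absurd.
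\end{proof}

\begin{ex}
The terminal unit does occur. On $\ob A\times\ob B$, let the hom-object from $(x,z)$ to $(x',z')$ be the product of $A(x,x')$, present only if $z=z'$, and $B(z,z')$, present only if $x=x'$. Compose in each factor separately. This is a symmetric monoidal structure with terminal unit. It is closed: the objects of $[B,C]$ are the functors $\one\bt B\to C$, and the hom-objects are $\prod_zF(e_z)\,C(Fz,Gz)\,G(e_z)$, where $e_z$ is the idempotent $(1,0)$ at $z$. We do not classify the structures with terminal unit.
\end{ex}

For the rest of this subsection, $k$ is arbitrary and $\bt$ is a unital biclosed product with unit $\one$.

Given $X\in\V$ and maps $\alpha,\beta\colon k\to X$, let $Q(X)$ be the following category with objects $00,10,01,11$. The endomorphism objects, and the hom-objects along the four edges $00\to10\to11$ and $00\to01\to11$, are free of rank one. The \emph{diagonal} hom-object from $00$ to $11$ is $X$, and all others are zero. The composites through $10$ and $01$ are $\alpha$ and $\beta$.

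\begin{lem}\label{lem:square}
We have $\two\bt\two=Q(X)$ for some $(X,\alpha,\beta)$, with edges given by the functors $\two\bt\one\to\two\bt\two\leftarrow\one\bt\two$.
\end{lem}

\begin{proof}
Let $(\two,G^+,G^-)$ be the datum of $\two\bt-$. The functor $\partial\bt-$ sends $A$ to $A\sqcup A$, so its datum has zero second functor. The functor $z\colon\two\to\partial$ that kills $f$ induces a morphism of data, hence a monoidal transformation $0\Rightarrow G^-z^*$. So the unit $k\to G^-(\two)$ factors through $G^-(J)$, where $J$ is the kernel of the bimodule map $\two\to z^*\partial$.

Now $J$ is concentrated in the hom-object from $0$ to $1$, so $J\ot J=0$. Using the unit law twice, the identity of $G^-(P)$ factors through $G^-(P\ot J\ot J)=0$. Thus $G^-=0$.

By Proposition~\ref{prop:leftadjoint}, $\two\bt\two$ is then free over $\two\sqcup\two$ on a bimodule from the first copy to the second. So the two copies of $\two\bt\one$ are full subcategories containing all objects, and no nonzero morphism decreases the second coordinate. The same argument applies in the other variable.
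\end{proof}

The identity arrow $\two\to\one$ in both variables induces $\pi\colon X\to k$ with $\pi\alpha=\pi\beta=1$. We put
\[
Y=\ker\pi,\qquad\delta=\alpha-\beta\in Y,
\]
so that $X=k\alpha\oplus Y=k\beta\oplus Y$.

Let $a$ and $b$ be arrows of $A$ and $B$. The functor $a\bt b\colon\two\bt\two\to A\bt B$ sends each $\xi\in X$ to an element $\xi(a,b)$, naturally in $A$ and $B$. We write simply $a$ for the copy of $a$ in $A\bt B$ at any object of $B$, and similarly for $b$; in a composite, the objects are determined by its source. With $[p,q]=pq-qp$, we have $\alpha(a,b)=ab$, $\beta(a,b)=ba$ and $\delta(a,b)=[a,b]$.

\begin{lem}\label{lem:calculus}
For $y\in Y$, the element $y(a,b)$ is $k$-linear in each of $y$, $a$ and $b$, vanishes if $a$ or $b$ is an identity, and satisfies
\begin{equation}\label{eq:leibniz}
y(aa',b)=y(a,b)\,a'+a\,y(a',b),\qquad y(a,bb')=y(a,b)\,b'+b\,y(a,b').
\end{equation}
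\end{lem}

\begin{proof}
Linearity in $y$ is clear. For $\lambda\in k$, regarded as an arrow of $\one$, the element $y(\lambda,f)$ of $\one\bt\two=\two$ is a multiple of $f$, with coefficient $y(\lambda,1)\in k$. For $\lambda=1$ this is $\pi(y)=0$. So $y(1,b)=0$ for all $b$, and symmetrically $y(a,1)=0$ for all $a$. In particular $y(\lambda,1)=0$, whence $y(\lambda,b)=0$ for all $\lambda$ and $b$.

For the first rule in \eqref{eq:leibniz}, it suffices to treat the generators $a,a'$ of $\three$ and the generator $b$ of $\two$. The category $\three\bt\two$ is a pushout of two squares along an edge, so it is generated by them. Hence we can write
\[
y(aa',b)=\lambda\,aba'+y_1(a,b)\,a'+a\,y_2(a',b)
\]
with $\lambda\in k$ and $y_1,y_2\in Y$. The functor $\three\to\two$ that makes $a'$ an identity turns this into $y=\lambda\alpha+y_1$. So $\lambda=0$ and $y_1=y$. Making $a$ an identity gives $y_2=y$.

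Applying the rule to $\lambda a=(\lambda1)a$ gives $y(\lambda a,b)=\lambda y(a,b)$. For additivity, take the parallel generators $a,a'$ of $\two\sqcup_\partial\two$. As before, $y(a+a',b)=\xi(a,b)+\xi'(a',b)$ for some $\xi,\xi'\in X$. The zero arrow from $0$ to $1$ factors through $\partial$, and $\partial\bt\two$ has zero diagonal. So sending $a'$ or $a$ to zero gives $\xi=y=\xi'$. The second variable is symmetric.
\end{proof}

\begin{prop}[Interchange]\label{prop:interchange}
For every $y\in Y$ we have $y\ot\delta=\delta\ot y$ in $Y\ot_kY$. In particular, if $k$ is a field, then $\delta=0$ or $Y=k\delta$.
\end{prop}

\begin{proof}
We expand $y(aa',bb')$ in $\three\bt\three$ by \eqref{eq:leibniz}, starting with either variable:
\begin{align*}
y(aa',bb')&=y(a,b)\,b'a'+b\,y(a,b')\,a'+a\,y(a',b)\,b'+ab\,y(a',b')\\
&=y(a,b)\,a'b'+b\,y(a,b')\,a'+a\,y(a',b)\,b'+ba\,y(a',b').
\end{align*}
Therefore
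\begin{equation}\label{eq:grid}
y(a,b)\,\delta(a',b')=\delta(a,b)\,y(a',b').
\end{equation}

Let $C$ consist of two copies of $Q(X)$, with the object $11$ of the first identified with the object $00$ of the second. Its hom-object from the first vertex to the last is $X\ot_kX$. The category $\three\bt\three$ is a colimit of four squares glued along edges, and we define a functor from it to $C$.

The squares $(a,b)$ and $(a',b')$ go to the two copies of $Q(X)$. Each of the other two squares shares a path of two edges with these. We map it to $C$ by following that path after the functor $Q(X)\to\three$ which identifies $10$ with $01$ and acts on the diagonal by $\pi$. The four functors agree on the shared edges.

The resulting functor sends \eqref{eq:grid} to $y\ot\delta=\delta\ot y$ in $X\ot_kX$, of which $Y\ot_kY$ is a direct summand. For the last claim, apply a linear form that is nonzero on $\delta$ to one factor.
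\end{proof}

\subsection{Closed monoidal structures on linear categories}

A homomorphism of commutative rings $k\to S$ is an epimorphism precisely when the multiplication $S\ot_kS\to S$ is invertible. Equivalently,
\begin{equation}\label{eq:epi}
s\ot s'=ss'\ot1=1\ot ss'\qquad\text{for all }s,s'\in S.
\end{equation}
We allow $S=0$. Quotients and localizations are examples; for $k=\ZZ$, all examples were listed by Bousfield and Kan \cite{BousfieldKan}.

\begin{defi}
Let $k\to S$ be an epimorphism and $A,B\in\kCat$. The category $A\bt_SB$ has objects $\ob A\times\ob B$. It is generated by a copy of $A$ at each object of $B$, a copy of $B$ at each object of $A$, and morphisms
\[
s(a,b)\colon(x,z)\to(x',z')\qquad\text{for }s\in S,\ a\colon x\to x',\ b\colon z\to z'.
\]
The relations say that $s(a,b)$ is $k$-trilinear, that it satisfies \eqref{eq:leibniz}, and that $1(a,b)=[a,b]$.
\end{defi}

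For $S=0$ this is the usual tensor product. For $S=k$ it is the funny tensor product (see \cite{Weber}), in which $a$ and $b$ satisfy no relation.

\begin{prop}\label{prop:existence}
The product $\bt_S$ is a closed symmetric monoidal structure on $\kCat$, with unit $\one$. Its pair $(Y,\delta)$ is $(S,1)$. Every iterated product is generated by the morphisms of its factors and the morphisms $s(a,b)$ for pairs of factors.
\end{prop}

\begin{proof}
The relations force $s(a,b)=0$ when $a$ or $b$ is a multiple of an identity. Hence $\one$ is a unit, and $\two\bt_S\two=Q(k\oplus S)$ with $\alpha=(1,0)$ and $\beta=(1,-1)$. The symmetry sends $s(a,b)$ to $-s(b,a)$.

\emph{Closedness.} The objects of $[C,D]$ are the functors $C\to D$. A morphism $F\to G$ is a pair $(t,h)$ of families $t_z\colon Fz\to Gz$ and $h_s(c)\colon Fz\to Gz'$, for $c\colon z\to z'$ and $s\in S$, such that $h$ is $k$-bilinear and
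\[
h_s(cc')=h_s(c)\,G(c')+F(c)\,h_s(c'),\qquad h_1(c)=t_z\,G(c)-F(c)\,t_{z'} .
\]
Identities are $(1,0)$, and composition is $(t,h)(t',h')=(tt',ht'+th')$. The composite satisfies the second equation. The two sides of the first differ by $h_1(c)h'_s(c')-h_s(c)h'_1(c')$, which is zero because $1\ot s=s\ot1$. So $[C,D]$ is a linear category. By inspection, functors $A\to[C,D]$ are the same as functors $A\bt_SC\to D$.

\emph{Associativity.} We describe the functors $A\bt_SB\to[C,D]$. The copies of $A$ and $B$ provide the generators and relations of $A\bt_SC$ and $B\bt_SC$, at each object of the third category. In addition, each $s(a,b)$ goes to a pair $(t,h)$, whose first part we again call $s(a,b)$. Its second part $h_{s'}(c)$ is bilinear in $s$ and $s'$, so \eqref{eq:epi} forces
\[
h_{s'}(c)=[w(a,b),c],\qquad w=ss'.
\]
Conversely, this formula always defines a morphism of $[C,D]$, depending trilinearly on $s,a,b$.

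The first parts of the remaining relations are the relations of $A\bt_SB$. The second part of the first rule in \eqref{eq:leibniz} reads
\[
[w(aa',b),c]=[w(a,b),c]\,a'+s(a,b)\,s'(a',c)+s'(a,c)\,s(a',b)+a\,[w(a',b),c].
\]
This holds automatically, since by \eqref{eq:epi} the two middle terms equal $w(a,b)[a',c]$ and $[a,c]\,w(a',b)$. The second rule is similar. Finally, the second part of $1(a,b)=[a,b]$ is the Jacobi identity
\begin{equation}\label{eq:jacobi}
[s(a,b),c]+[s(b,c),a]+[s(c,a),b]=0,
\end{equation}
where $s(c,a)$ stands for $-s(a,c)$.

Thus $(A\bt_SB)\bt_SC$ is presented by the generators and relations of the three pairs of factors, together with \eqref{eq:jacobi}. This presentation is invariant under permutations of the factors. It therefore also presents $A\bt_S(B\bt_SC)$, which gives the associator.

The claim on generators follows by induction from \eqref{eq:leibniz} and the formula $s'(s(a,b),c)=[(ss')(a,b),c]$. The structure isomorphisms send these generators to their namesakes, so the coherence axioms hold.
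\end{proof}

We call two monoidal structures on a category \emph{isomorphic} if the identity functor extends to a strong monoidal functor between them.

\begin{thm}[Closed structures on linear categories]\label{thm:closed}
Let $k$ be a commutative ring. The assignment $S\mapsto\bt_S$ is a bijection between isomorphism classes of epimorphisms of commutative rings $k\to S$ and isomorphism classes of biclosed monoidal structures on $\kCat$ with unit $\one$. In particular, every such structure admits a symmetry.
\end{thm}

\begin{proof}
Isomorphic structures have isomorphic pairs $(Y,\delta)$. The multiplication of $S$ is the inverse of $s\mapsto1\ot s$, so the pair $(S,1)$ determines the $k$-algebra $S$. This proves injectivity.

Now let $\bt$ be a biclosed monoidal structure with unit $\one$ and associator $\theta$. By naturality and compatibility with the unit constraints, $\theta$ sends the morphisms $a,b,c$, $y(a,b)$, $y(a,c)$ and $y(b,c)$ of $(A\bt B)\bt C$ to their namesakes in $A\bt(B\bt C)$.

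Let $m\colon\two\bt\two\to\two$ send $00$ to $0$ and the other objects to $1$. It sends the edges out of $00$ to $f$, sends the other two edges to the identity, and acts on the diagonal by $\pi$. Denote by $a,b,c$ the generators of three copies of $\two$. Using Lemma~\ref{lem:calculus}, we define a linear map $r\colon Y\ot_kY\to Y$ by letting $r(y\ot y')$ be the $Y$-component of
\[
(1\bt m)\,\theta\big(y'(y(a,b),c)\big)\in X=k\alpha\oplus Y.
\]
For $y'=\delta$, we are applying $(1\bt m)\theta$ to $y(a,b)\,c-c\,y(a,b)$. In the first term, $b$ becomes $f$ and $c$ an identity. In the second, $b$ becomes an identity, so this term vanishes. Hence $r(y\ot\delta)=y$.

By Proposition~\ref{prop:interchange}, the map $j(y)=y\ot\delta=\delta\ot y$ is well defined, and we have shown that $rj=1$. Applying $1\ot r$ to the equation $y\ot\delta\ot y'=\delta\ot y\ot y'$ gives $y\ot y'=jr(y\ot y')$. So $j$ is invertible, with inverse $r$. The multiplication $r$ has unit $\delta$. It is commutative and associative, since this can be checked after composing with the isomorphisms $j$ and $(1\ot j)j$. Thus $S=Y$ is a commutative $k$-algebra, and $k\to S$ is an epimorphism.

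Lemma~\ref{lem:calculus} provides a natural functor $A\bt_SB\to A\bt B$, compatible with the unit constraints. It is invertible for $A=B=\two$. Both sides preserve colimits in each variable, and $\two$ generates $\kCat$ under colimits, since $\one$ is a retract of it. So the functor is always invertible. The two associators agree on the generators listed in Proposition~\ref{prop:existence}, and therefore coincide.
\end{proof}

\begin{cor}
Over a field, $\kCat$ has exactly two biclosed monoidal structures whose unit is not terminal: the usual and the funny tensor product. The category $\Ab\textrm{-}\mathsf{Cat}$ has continuum many with unit $\one$.
\end{cor}

\begin{proof}
The only epimorphisms out of a field $k$ have target $0$ or $k$, and Proposition~\ref{prop:unit} identifies the unit. The ring $\mathbb Q$ has continuum many subrings, and all epimorphisms out of $\ZZ$ have countable target \cite{BousfieldKan}.
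\end{proof}

\subsection{Dg categories and monoidal model structures}

Recall that a dg functor is a \emph{quasi-equivalence} if it is a quasi-isomorphism on all hom-complexes and essentially surjective on $H^0$. It is a \emph{Morita equivalence} if it induces an equivalence of derived categories. Every quasi-equivalence is a Morita equivalence, and every Morita equivalence is a quasi-isomorphism on hom-complexes.

A product on a model category satisfies the \emph{pushout-product axiom} if the pushout-product of two cofibrations is a cofibration, which is trivial as soon as one of them is. A monoidal model category is in particular a model category with a biclosed monoidal structure satisfying this axiom \cite[Ch.~4]{Hovey}.

\begin{thm}[No Gray tensor product for dg categories]\label{thm:dg}
Let $k$ be a field. Consider any model structure on $\dgCat$ whose weak equivalences include the quasi-equivalences and are all Morita equivalences. Then no unital biclosed product on $\dgCat$ satisfies the pushout-product axiom. In particular, $\dgCat$ with such a model structure is not a monoidal model category for any tensor product.
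\end{thm}

\begin{proof}
Suppose that $\bt$ satisfies the axiom. We begin with two observations.

First, \emph{$\emptyset\to\one$ and $\partial\to\two$ are cofibrations.} Factor each as a cofibration followed by a weak equivalence $p$. In the first case, the middle category is not empty, since $\emptyset\to\one$ is not a Morita equivalence; so $p$ has a section. In the second case, $p$ is a quasi-isomorphism on the hom-complex from $0$ to $1$, so $f$ lifts to an arrow and $p$ has a section under $\partial$. Thus both functors are retracts of cofibrations. It follows that $\one$ and $\two$ are cofibrant, and that $-\bt\one$ and $-\bt\two$ are left Quillen functors.

Second, let $A$ be $\one$ or $\two$ and let $B$ be fibrant. \emph{If two functors $x,y\colon\one\bt A\to B$ are isomorphic as objects of $[A,B]$, then $H^0x$ and $H^0y$ are isomorphic functors.} Indeed, the two functors $\one\to[A,B]$ then factor through the dg category freely generated by an isomorphism, whose projection to $\one$ is a quasi-equivalence. So they agree in the homotopy category, and by adjunction so do $x$ and $y$. Hence $x$ and $y$ are left homotopic through a cylinder $Z$. The functor $H^0Z\to H^0(\one\bt A)$ is fully faithful, so the two end inclusions become isomorphic on $H^0$. This proves the claim.

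By Propositions~\ref{prop:unit} and~\ref{prop:interchange}, there are three cases.

\emph{The unit $u$ is terminal.} Let $B$ be a fibrant replacement of $\partial$, with $b_0,b_1$ the images of the two objects. The functors $u\bt\one\cong\one\to B$ given by $b_0$ and $b_1$ correspond to functors $u\to[\one,B]$. These pick out null objects, and any two null objects are isomorphic. The underlying functors $\one\bt\one\to B$ take the values $b_0$ and $b_1$. By the second observation, $b_0\cong b_1$ in $H^0B$. This is false, since $H^0\partial\to H^0B$ is fully faithful.

\emph{The unit is $\one$ and $Y=k\delta\neq0$.} Then $\two\bt\two=Q(k\alpha\oplus k\beta)$ is freely generated by its four edges. So the restriction functor $[\two,B]\to[\partial,B]=B\times B$ is bijective on the arrows between any two objects. Any two parallel arrows of $B$ are therefore isomorphic objects of $[\two,B]$. Let $B$ be a fibrant replacement of $\one$, with $b$ the image of its object. By the second observation, the identity and the zero endomorphism of $b$ define isomorphic functors $\two\to H^0B$. This is false, since $H^0B(b,b)=k$.

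\emph{The unit is $\one$ and $\delta=0$.} The pushout-product of $\partial\to\two$ with itself is the functor
\[
P=Q(k\alpha\oplus k\beta)\longrightarrow\two\bt\two,
\]
which is thus a cofibration. For $n=1,2$, let $X_n$ be the complex with basis $\alpha,\beta$ in degree $0$ and $h_1,\dots,h_n$ in degree $-1$, with $dh_i=\alpha-\beta$. The projection from $Q(X_1)$ to the commutative square $Q(k)$ is a quasi-equivalence. Factor it as a trivial cofibration $i\colon Q(X_1)\to Q'$ followed by a trivial fibration $Q'\to Q(k)$.

The functor $\two\bt\two\to Q(k)$ given by $\pi$ lifts to a functor $\two\bt\two\to Q'$ under $P$. As $\delta=0$, we get $i(\alpha)=i(\beta)$, so $i(h_1)$ is a cycle. It is a boundary, because $Q'\to Q(k)$ is a quasi-isomorphism on hom-complexes.

Now let $q\colon Q(X_2)\to B$ be a fibrant replacement. There are two functors $Q(X_1)\to B$ under $P$, sending $h_1$ to $q(h_1)$ and to $q(h_2)$. Both extend along the trivial cofibration $i$, so $q(h_1)$ and $q(h_2)$ are boundaries. But $h_1-h_2$ represents a nonzero class in $H^{-1}(X_2)$, and $q$ is a quasi-isomorphism on hom-complexes. This is the final contradiction.
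\end{proof}

\begin{rmk}
A product of Gray type would make the square commute up to a homotopy, so that $\delta\ne0$ and $\delta=dh$ for some $h\in Y$. Proposition~\ref{prop:interchange} would then require $h\ot dh=dh\ot h$ in $Y\ot_kY$. The two sides differ by the boundary of $h\ot h$. This is why the obstruction concerns only the strict category $\dgCat$, and is compatible with the closed structure on its homotopy category \cite{Toen} and with the coalgebraic enrichment of \cite{HolsteinLazarev}.
\end{rmk}

\begin{thebibliography}{HLFV17}

\bibitem[AJ13]{AnelJoyal} M.~Anel and A.~Joyal, \emph{Sweedler theory for (co)algebras and the bar-cobar constructions}, arXiv:1309.6952.

\bibitem[ASV24]{AV} V.~Aravantinos-Sotiropoulos and C.~Vasilakopoulou, \emph{Sweedler theory for double categories}, arXiv preprint, August 2024.

\bibitem[BH96]{BH} G.~M.~Bergman and A.~O.~Hausknecht, \emph{Cogroups and co-rings in categories of associative rings}, Math. Surveys Monogr. 45, Amer. Math. Soc., 1996.

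\bibitem[Bir84]{Bird} G.~J.~Bird, \emph{Limits in 2-categories of locally-presented categories}, PhD thesis, University of Sydney, 1984.

\bibitem[BG15]{BourkeGurski} J.~Bourke and N.~Gurski, \emph{A cocategorical obstruction to tensor products of Gray-categories}, Theory Appl. Categ. 30 (2015).

\bibitem[BK72]{BousfieldKan} A.~K.~Bousfield and D.~M.~Kan, \emph{The core of a ring}, J. Pure Appl. Algebra 2 (1972).

\bibitem[FKL80]{FKL} F.~Foltz, G.~M.~Kelly and C.~Lair, \emph{Algebraic categories with few monoidal biclosed structures or none}, J. Pure Appl. Algebra 17 (1980).

\bibitem[Fre66]{Freyd} P.~Freyd, \emph{Algebra valued functors in general and tensor products in particular}, Colloq. Math. 14 (1966).

\bibitem[HL22]{HolsteinLazarev} J.~Holstein and A.~Lazarev, \emph{Enriched Koszul duality for dg categories}, arXiv:2211.08118.

\bibitem[Hov99]{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

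\bibitem[HLFV17]{HLV} M.~Hyland, I.~L\'opez Franco and C.~Vasilakopoulou, \emph{Hopf measuring comonoids and enrichment}, Proc. Lond. Math. Soc. 115 (2017).

\bibitem[JK01]{JanelidzeKelly} G.~Janelidze and G.~M.~Kelly, \emph{A note on actions of a monoidal category}, Theory Appl. Categ. 9 (2001/02).

\bibitem[KL01]{KellyLack} G.~M.~Kelly and S.~Lack, \emph{$\V$-Cat is locally presentable or locally bounded if $\V$ is so}, Theory Appl. Categ. 8 (2001).

\bibitem[Pir88]{Pirashvili} T.~Pirashvili, \emph{Higher additivizations}, Trudy Tbiliss. Mat. Inst. Razmadze 91 (1988).

\bibitem[PP20]{PoinsotPorst} L.~Poinsot and H.-E.~Porst, \emph{Internal coalgebras in cocomplete categories: generalizing the Eilenberg-Watts theorem}, arXiv:2003.08113.

\bibitem[Roi80]{Roiter} A.~V.~Roiter, \emph{Matrix problems and representations of BOCS's}, in: Representation theory I, Lecture Notes in Math. 831, Springer, 1980.

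\bibitem[Sho20]{Shoikhet} B.~Shoikhet, \emph{On the twisted tensor product of small dg categories}, J. Noncommut. Geom. 14 (2020).

\bibitem[Swe69]{Sweedler} M.~E.~Sweedler, \emph{Hopf algebras}, W.~A.~Benjamin, 1969.

\bibitem[Tab05a]{TabuadaDK} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem[Tab05b]{TabuadaMorita} G.~Tabuada, \emph{Invariants additifs de dg-cat\'egories}, Int. Math. Res. Not. (2005), no.~53.

\bibitem[To\"e07]{Toen} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem[Vas19]{VCocats} C.~Vasilakopoulou, \emph{Enriched duality in double categories: $\V$-categories and $\V$-cocategories}, J. Pure Appl. Algebra 223 (2019).

\bibitem[Web13]{Weber} M.~Weber, \emph{Free products of higher operad algebras}, Theory Appl. Categ. 28 (2013).

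\end{thebibliography}

\end{document}
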